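\documentclass[12pt]{article}
\usepackage{latexsym,times,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{pf}{\par\noindent(Proof)\ }{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Mn}{M${}^\natural$}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Concave Functions of \Mn-concave Valuations --- Sections, Flags, and Matroid Rank Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobzinski, Feige, Feldman, and Paes Leme (2021) posed two questions about gross
substitutes valuations, that is, monotone \Mn-concave set functions. The first is
whether a concave function of such a valuation always lies within a polylogarithmic
factor of a gross substitutes valuation. The second is how well matroid rank sums
approximate gross substitutes valuations. We show that a polynomial loss is
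unavoidable in both cases. For every large $n$ we construct an \Mn-concave valuation
$g$ on $n$ elements and a number $B$ such that no matroid rank sum approximates $g$
within $n^{1/175}$, and no sum of \Mn-concave valuations approximates $\min\{g,B\}$
within $n^{1/175}$. Both the construction and its analysis work with the sections of
an \Mn-concave function and the flags passing through them, objects also studied
by Fujishige and Hirai (2020).
\end{abstract}

\section{Introduction}\label{sec:1}

Kelso and Crawford (1982) formulated the gross substitutes condition for valuations
of indivisible goods \cite{KC}. Fujishige and Yang \cite{FY} proved in 2003 that it
is equivalent to the \Mn-concavity of Murota and Shioura \cite{MS}. The basic
examples are matroid rank functions. Their nonnegative combinations, called
{\it matroid rank sums}, and more generally sums of \Mn-concave functions, admit
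special rounding methods in optimization and mechanism design \cite{DRY,Shioura}.
A survey of the theory is given in \cite{Murota}.

Dobzinski, Feige, Feldman, and Paes Leme \cite{DFFP} compared these classes under
pointwise multiplicative approximation, and left the following questions open. Here
$n$ is the size of the ground set.
\begin{itemize}
\item[(Q1)] Can every nondecreasing concave function of an \Mn-concave valuation be
approximated by an \Mn-concave valuation within a factor polylogarithmic in $n$?
\item[(Q2)] How well can matroid rank sums approximate \Mn-concave valuations?
\end{itemize}
For (Q1) they proved a lower bound $\Omega(\log n/\log\log n)$, and an upper bound
$O(\log^2 n)$ for the large subclass of Rado valuations. For (Q2), Balkanski and Paes
Leme \cite{BP} found an \Mn-concave valuation that is not a matroid rank sum; we know
of no published lower bound that grows with $n$. The upper bounds in the literature
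for both questions are $\sqrt n$ up to logarithmic factors \cite{DDSSS,DFFP,GHIM}.

We answer (Q1) in the negative and show that the factor in (Q2) is $n^{\Theta(1)}$.
One valuation gives the lower bound $n^{1/175}$ for both (Theorem~\ref{th:main}).
For (Q1) the concave function is just a budget, $\xi\mapsto\min\{\xi,B\}$, and the
bound holds even against sums of arbitrarily many \Mn-concave valuations.

We take the language of sections from the work of Fujishige and Hirai \cite{FH} on compression. They
cut an \Mn-convex function into {\it sections} according to cardinality and study
how the optimizers of the sections fit together into flags. We do not need their
convolution of the sections, but sections appear in our proof in two ways. First, we
build our valuation from its lower sections, which only have to be representable
locally. Second, we bound an approximating valuation by moving from its $j$-section
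to its $(2j+1)$-section. In this step one may contract the $j$th member of a greedy
flag, and this turns the budget into a bound on single elements. The remaining
ingredient is an inequality for \Mn-concave valuations whose values on single elements
are bounded.

Section~\ref{sec:2} collects definitions and known facts. Section~\ref{sec:3} gives
three lemmas on sections and flags. In Section~\ref{sec:4} we describe a configuration
of vectors over a truncated polynomial ring and prove the inequality just mentioned.
In Section~\ref{sec:5} we glue copies of the configuration into one valuation, and in
Section~\ref{sec:6} we derive the lower bounds. Section~\ref{sec:7} closes with a
consequence and with what remains open.

\section{Definitions and Preliminaries}\label{sec:2}

We write $[k]=\{1,\cdots,k\}$. For a subset $X$ and an element $e$ of a finite set $E$
we write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$, and we often identify
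$e$ with $\{e\}$. Expectation is denoted by $\Ex$.

\subsection{Valuations and approximation}

A {\it valuation} on $E$ is a function $h:2^E\to\mathbb{R}$ that is nondecreasing and
satisfies $h(\emptyset)=0$. Put $h(X\mid Y)=h(X\cup Y)-h(Y)$. A valuation is
{\it submodular} if $h(X\mid Y)$ is nonincreasing in $Y$ for every $X$. We say that
$h$ {\it approximates} $f$ {\it within} $\rho$ if
\begin{equation}
 h(X)\le f(X)\le\rho\,h(X)\qquad(\forall X\subseteq E).
\end{equation}

\subsection{\Mn-concave functions}

A function $h:2^E\to\mathbb{R}$ is {\it \Mn-concave} if for all $X,Y\subseteq E$ and
$x\in X\setminus Y$ we have either
\begin{equation}\label{eq:ex1}
 h(X)+h(Y)\le h(X-x)+h(Y+x)
\end{equation}
or, for some $y\in Y\setminus X$,
\begin{equation}\label{eq:ex2}
 h(X)+h(Y)\le h(X-x+y)+h(Y+x-y).
\end{equation}
We call this the {\it exchange property for} $(X,Y,x)$. It has a local form.

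\begin{theorem}[\cite{FY,RGP}; also see \cite{Murota}]\label{th:local}
A function $h:2^E\to\mathbb{R}$ is \Mn-concave if and only if, for all $S\subseteq E$
and distinct elements $a,b,c$ outside $S$,
\begin{align}
 h(S+a+b)+h(S)&\le h(S+a)+h(S+b),\label{eq:loc1}\\
 h(S+a+b)+h(S+c)&\le\max\{h(S+a+c)+h(S+b),\nonumber\\
 &\hspace{4.2em} h(S+b+c)+h(S+a)\},\label{eq:loc2}
\end{align}
where {\rm (\ref{eq:loc1})} is required for all pairs and {\rm (\ref{eq:loc2})} for
all triples.
\end{theorem}

The following facts are immediate from this theorem.
\begin{itemize}
\item[(F1)] \Mn-concave valuations are submodular. Their class is closed under
positive scaling, restriction, addition of elements of value zero, and the
{\it contraction} $h\mapsto h(\,\cdot\mid Y)$, regarded as a function on $2^E$.
\item[(F2)] If $h$ is \Mn-concave and $\psi$ is a concave function of one variable,
then $X\mapsto h(X)+\psi(|X|)$ is \Mn-concave.
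\end{itemize}

\subsection{Valuations defined by modules}

For a positive integer $w$ let $\Lambda=\mathbb{Q}[t]/(t^w)$. All dimensions are taken
over $\mathbb{Q}$. The next lemma is known in the theory of matroids over a discrete
valuation ring (see Fink and Moci \cite{FM}).

\begin{lemma}\label{lem:module}
Let $y(e)$ $(e\in E)$ be elements of a $\Lambda$-module, and let $h(X)$ be the dimension
of the submodule generated by $y(e)$ $(e\in X)$. Then $h$ is an \Mn-concave valuation.
\end{lemma}
\begin{pf}
Pass to the quotient by the submodule belonging to $S$, and let $C_a,C_b,C_c$ be the
cyclic submodules generated there by $y(a),y(b),y(c)$. Inequality (\ref{eq:loc1}) is
clear, and (\ref{eq:loc2}) says that
\[
 \dim(C_a\cap C_b)\ge\min\{\dim(C_a\cap C_c),\ \dim(C_b\cap C_c)\}.
\]
The submodules of $C_c$ form a chain. Hence the smaller of $C_a\cap C_c$ and
$C_b\cap C_c$ is contained in $C_a\cap C_b$.
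\end{pf}

\section{Sections and Flags}\label{sec:3}

As in \cite{FH}, the {\it $\alpha$-section} of a set function is its restriction to
the sets of cardinality $\alpha$. In the first two subsections $h$ is an \Mn-concave
valuation on $E$.

\subsection{Sections under contraction}

Starting from $Y_0=\emptyset$, obtain $Y_{j+1}$ from $Y_j$ by adding a new element of
largest marginal value. We call $Y_0\subset Y_1\subset\cdots\subset E$ a
{\it greedy flag}. Its members maximize the respective sections \cite{DT}, so that it
runs through a flag-matroid strip in the sense of \cite{FH}. What we need is that the
increments along the flag are nonincreasing, by submodularity, and add up to $h(E)$.
Therefore
\begin{equation}\label{eq:greedy}
 h(e\mid Y_j)\le\frac{h(E)}{j+1}\qquad(\forall e\in E).
\end{equation}
For $X\subseteq E$ and an integer $\alpha\ge0$ define
\begin{equation}
 \gamma_X(\alpha)=\max\{h(S)\mid S\subseteq X,\ |S|\le\alpha\}.
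\end{equation}
For $\alpha\le|X|$ this is the maximum of the $\alpha$-section within $X$. The next
lemma bounds the loss caused by contracting $j$ elements by $\gamma_X(j)$, however
valuable those elements are.

\begin{lemma}\label{lem:shift}
For $S\subseteq X\subseteq E$ and $Y\subseteq E$ we have
$h(S)\le\gamma_X(|Y|)+h(S\mid Y)$.
\end{lemma}
\begin{pf}
Among the sets $Y'$ with $|Y'|\le|Y|$ and $h(S\mid Y')\le h(S\mid Y)$, take one with
$|Y'\setminus S|$ minimum. Suppose that there is $x\in Y'\setminus S$, and put
$W=(S\cup Y')-x$. The exchange property for $(Y',W,x)$ and monotonicity give
\[
 h(Y')+h(W)\le h(Y'')+h(W+x),
\]
where $Y''$ is $Y'-x$ or $Y'-x+y$ with $y\in S$. Since $S\cup Y''=W$ and
$S\cup Y'=W+x$, this reads $h(S\mid Y'')\le h(S\mid Y')$, contrary to the choice of
$Y'$. Hence $Y'\subseteq S$, and $h(S)=h(Y')+h(S\mid Y')$ gives the assertion.
\end{pf}

\subsection{Flags selected by marginal values}

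The following is an analogue, for matrices of marginal values, of the fact that
tropical rank is a lower bound for the rank of any lift (see \cite{DSS}).

\begin{lemma}\label{lem:flag}
Let $x_1,\cdots,x_k$ be distinct elements, $Z_1,\cdots,Z_k\subseteq E$, and
$\pi_1,\cdots,\pi_k\in\mathbb{R}$. Suppose that
\begin{equation}\label{eq:dom}
 h(x_j\mid Z_i)-\pi_i<h(x_j\mid Z_j)-\pi_j\qquad(i\ne j).
\end{equation}
Then $h(\{x_1,\cdots,x_k\})\ge\sum_{i=1}^k h(x_i\mid Z_i)$.
\end{lemma}
\begin{pf}
We construct a complete flag of $X=\{x_1,\cdots,x_k\}$ from the top. Put
$\delta_i=h(x_i\mid Z_i)-h(x_i\mid X-x_i)$ and choose $i$ maximizing $\delta_i-\pi_i$.
It suffices to show $\delta_i\le0$, since we can then delete $x_i$ and use induction.

If $x_i\in Z_i$, this is clear. Otherwise use the exchange property for
$(Z_i+x_i,X-x_i,x_i)$. Alternative (\ref{eq:ex1}) is exactly $\delta_i\le0$.
Alternative (\ref{eq:ex2}) gives $j\ne i$ with
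\[
 \delta_i\le h(x_j\mid Z_i)-h(x_j\mid X-x_j)<\delta_j+\pi_i-\pi_j,
\]
which contradicts the choice of $i$.
\end{pf}

\subsection{Building a valuation from its lower sections}

\begin{lemma}\label{lem:glue}
Let $m$ be a positive integer and let $g_0$ be a function defined on the subsets of $E$
of cardinality at most $2m$. Suppose that its restriction to $2^W$ is an \Mn-concave
valuation whenever $|W|\le2m$. Then
\begin{equation}\label{eq:glue}
 g(X)=\max\{g_0(S)\mid S\subseteq X,\ |S|\le m\}\qquad(X\subseteq E)
\end{equation}
is an \Mn-concave valuation with the same $\alpha$-sections as $g_0$ for $\alpha\le m$.
\end{lemma}
\begin{pf}
Only the exchange property needs proof. Given $(X,Y,x)$, let $X_0$ and $Y_0$ attain
the maximum in (\ref{eq:glue}) for $X$ and $Y$. If $x\notin X_0$, then (\ref{eq:ex1})
holds for $g$.

Suppose that $x\in X_0$. By (F2), the function $g_0(S)-C\max\{0,|S|-m\}$ is
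\Mn-concave on the subsets of $X_0\cup Y_0$ for every $C>0$. Taking $C$ large, we
obtain (\ref{eq:ex1}) or (\ref{eq:ex2}) for $g_0$ and $(X_0,Y_0,x)$, with both sets on
the right-hand side of cardinality at most $m$. If it is (\ref{eq:ex2}) with
$y\notin X$, these sets are contained in $X-x+y$ and $Y+x-y$, and (\ref{eq:ex2}) holds
for $g$. In the other cases they are contained in $X-x$ and $Y+x$, and (\ref{eq:ex1})
holds for $g$.
\end{pf}

\section{A Configuration of Dowling Type}\label{sec:4}

From now on we fix an integer $K\ge2$ and put
\begin{equation}\label{eq:par1}
\begin{gathered}
 d=K^3,\qquad \theta=d^2,\qquad L=5K\theta,\qquad w=6K\theta,\\
 N=d\theta L,\qquad p=2+2dLN.
\end{gathered}
\end{equation}

\subsection{Placements and arrangements}

A {\it vertex} is a pair $(i,a)\in[p]\times[\theta]$. We call $i$ its {\it line} and
$a$ its {\it position}. An {\it edge} is an unordered pair $uu'$ of vertices on
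different lines. Let $\Gamma$ be the set of edges, and for $P\subseteq[p]$ let
$\Gamma[P]$ be the set of edges with both ends on lines of $P$. To the edge $e$ with
ends $(i,a)$ and $(i',a')$, where $i<i'$, we assign the vector
\begin{equation}\label{eq:vec}
 y(e)=t^{\theta-a}\chi_i-t^{\theta-a'}\chi_{i'}\in\Lambda^p,
\end{equation}
where $\chi_1,\cdots,\chi_p$ are the unit vectors. This is a variant over $\Lambda$ of
the geometries of Dowling \cite{Dowling}.

A {\it placement} $o$ assigns an integer {\it offset} $o(i)<L$ to some of the lines,
which are then said to be {\it placed}. A vertex $(i,a)$ on a placed line has
{\it level} $a+o(i)$. To {\it put $(i,a)$ at level $\ell$} means to give line $i$ the
offset $\ell-a$. Let $Z(o)$ be the set of edges between placed lines whose ends either
have the same level or both have level at most $0$. Extending a placement can only
enlarge $Z(o)$.

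An {\it arrangement} is a sequence of $p$ vertices lying on distinct lines. Let
$\mathcal{A}$ be the set of all $p!\,\theta^p$ arrangements. The first two entries of
an arrangement are denoted by $u_0$ and $u_1$. The other entries are divided, according
to their indices, into $N$ {\it blocks}, each of which consists of $L$ {\it groups} of
$2d$ entries. For $A\in\mathcal{A}$ let $o_A$ put $u_0$ at level $0$, $u_1$ at level
$\theta$, and all entries of the $\ell$th group of every block at level $\ell$
$(\ell\in[L])$. Define
\begin{equation}
 Z_A=Z(o_A),\qquad x_A=u_0u_1.
\end{equation}
Let $v_A:\Lambda^p\to\Lambda$ be the $\Lambda$-linear map with
$v_A(\chi_i)=t^{w-\theta-o_A(i)}$; the exponent is nonnegative because $L\le w-\theta$.
If $(i,a)$ has level $\ell$, then $v_A(t^{\theta-a}\chi_i)=t^{w-\ell}$, which is zero
for $\ell\le0$. Hence
\begin{equation}\label{eq:vA}
 v_A(y(e))=0\quad(\forall e\in Z_A),\qquad v_A(y(x_A))=\pm t^{w-\theta}.
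\end{equation}

\subsection{Profiles and their peaks}

A {\it profile} is a function $\varphi:\{-\theta,\cdots,L\}\to[0,K]$ that vanishes on
all $\ell\le0$. It is {\it tall} if $\varphi(\theta)>1$. Let $\sigma$ be uniformly
distributed on the interval $[\frac1{4\theta},\frac1{2\theta}]$. With probability one,
$\varphi(\ell)-\sigma\ell$ has a unique maximizer $\lambda(\varphi)$, which we call the
{\it peak} of $\varphi$.

\begin{lemma}\label{lem:peak}
{\rm (i)} If $\varphi$ is tall, then $0<\lambda(\varphi)<4K\theta$ and
$\varphi(\lambda(\varphi))>1/2$.

\noindent
{\rm (ii)} For profiles $\varphi'\le\varphi$ we have
$\Pr[\lambda(\varphi')\ne\lambda(\varphi)]
\le8\theta\sum_\ell(\varphi(\ell)-\varphi'(\ell))$.
\end{lemma}
\begin{pf}
(i) The value $\varphi(\ell)-\sigma\ell$ exceeds $1/2$ at $\ell=\theta$. It is at most
$1/2$ for $-\theta\le\ell\le0$ and at most $0$ for $\ell\ge4K\theta$.

(ii) We may change one value at a time, so suppose that only $\varphi(\ell_0)$ is
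lowered, by $\delta$. Apart from ties, the peak changes only if $\ell_0$ ceases to be a
maximizer. Now $\ell_0$ is a maximizer exactly when
\[
 \max_{\ell>\ell_0}\frac{\varphi(\ell)-\varphi(\ell_0)}{\ell-\ell_0}
 \ \le\ \sigma\ \le\
 \min_{\ell<\ell_0}\frac{\varphi(\ell_0)-\varphi(\ell)}{\ell_0-\ell},
\]
where an empty maximum or minimum imposes no condition. Each bound moves by at most
$\delta$, and the density of $\sigma$ is at most $4\theta$.
\end{pf}

\subsection{An inequality for bounded valuations}

For a valuation $h$ on $\Gamma$ let $Q_k(h)$ be the average of $h(\Gamma[P])$ over all
$P\subseteq[p]$ with $|P|=k$. Define
\begin{equation}\label{eq:Psi}
 \Psi(h)=\frac{12}{d}\,Q_2(h)+\frac{2}{d^2}\,Q_{2d}(h).
\end{equation}
This is a linear form in the values of $h$, with nonnegative coefficients.

\begin{theorem}\label{th:gadget}
Let $h$ be an \Mn-concave valuation on $\Gamma$ with $h(e)\le K$ for all $e\in\Gamma$.
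Then, for $A$ uniformly distributed on $\mathcal{A}$,
\begin{equation}
 \Pr[\,h(x_A\mid Z_A)>1\,]\le\Psi(h).
\end{equation}
\end{theorem}

The proof attaches a profile to each vertex and applies Lemma~\ref{lem:flag} twice to
the tall ones. Across different lines the peak takes few values. Along one line the
peak minus the position takes few values. So only few positions can have a tall profile.
\medskip

\begin{pf}
The entries of $A$ are exchangeable. Their positions are independent, uniform on
$[\theta]$, and independent of their lines. We take $\sigma$ independent of $A$.

{\it Step 1: Choice of a background.}
For $0\le j\le N$ let $o_j$ be the restriction of $o_A$ to the lines of $u_0$ and of the
first $j$ blocks. For a vertex $u$ on a line not placed by $o_j$ define
\[
 \varphi_{j,u}(\ell)=h\bigl(u_0u\mid Z(o_j\mbox{ extended by putting $u$ at level }\ell)\bigr)
 \quad(-\theta\le\ell\le L).
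\]
This is a profile, since for $\ell\le0$ the edge $u_0u$ belongs to the set on the right.
The profiles $\varphi_{j,u_1}$ are nonincreasing in $j$ and bounded by $h(u_0u_1)$, whose
expectation is at most $Q_2(h)$. Hence we can fix $j<N$ such that
\begin{equation}\label{eq:j}
 \Ex\sum_{\ell=1}^L\bigl(\varphi_{j,u_1}(\ell)-\varphi_{j+1,u_1}(\ell)\bigr)
 \le\frac{L\,Q_2(h)}{N}.
\end{equation}
We write $\varphi_u$ for $\varphi_{j,u}$.

{\it Step 2: Choice of a clique.}
Let $c_k$ be the expected value of $h$ on the set of all edges among $k$ specified
entries of $A$. Since $c_d\ge0$ and $c_{2d}\le Q_{2d}(h)$, we can fix $k$ with
$d\le k<2d$ and $c_{k+1}-c_k\le Q_{2d}(h)/d$. Let $u_2,\cdots,u_k$ be the first $k-1$
entries of the $\theta$th group of block $j+1$. Let $U$ be the set of edges among
$u_1,\cdots,u_k$, and put $S=\{u_0u_r\mid r\in[k]\}$. Then
\begin{equation}\label{eq:k}
 \Ex\,h(S\mid U)=c_{k+1}-c_k\le Q_{2d}(h)/d.
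\end{equation}
Let $Z'_\ell$ be the set $Z(o)$ for the placement $o$ that extends $o_j$ by putting all
of $u_1,\cdots,u_k$ at level $\ell$. Define profiles
\[
 \varphi'_r(\ell)=h(u_0u_r\mid Z'_\ell)\qquad(r\in[k]).
\]
Submodularity gives $\varphi'_r\le\varphi_{u_r}$. As $Z'_\theta\subseteq Z_A$, the event
$h(x_A\mid Z_A)>1$ implies that $\varphi'_1$ is tall. It therefore implies one of the
following three events.
\begin{itemize}
\item[(E1)] $\lambda(\varphi'_1)\ne\lambda(\varphi_{u_1})$.
\item[(E2)] $\varphi_{u_1}$ is tall and $\lambda(\varphi_{u_1})=\lambda(\varphi_{u_r})$
for some $r\in[k]-1$.
\item[(E3)] $\varphi'_1$ is tall and
$\lambda(\varphi'_1)=\lambda(\varphi_{u_1})\ne\lambda(\varphi_{u_r})$ for all $r\in[k]-1$.
\end{itemize}

{\it Step 3: The event {\rm (E1)}.}
Fix $\ell\in[L]$. Replacing $u_2,\cdots,u_k$ by the first $k-1$ entries of the $\ell$th
group of block $j+1$ does not change the distribution of $\varphi'_1(\ell)$. After this
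replacement, $Z'_\ell$ is contained in the set that defines $\varphi_{j+1,u_1}(\ell)$.
Hence $\Ex\,\varphi'_1(\ell)\ge\Ex\,\varphi_{j+1,u_1}(\ell)$. By Lemma~\ref{lem:peak}(ii)
and (\ref{eq:j}),
\[
 \Pr[{\rm E1}]\le8\theta L\,Q_2(h)/N=8\,Q_2(h)/d.
\]

{\it Step 4: The event {\rm (E2)}.}
Condition on $\sigma$ and on all of $A$ except the position of $u_1$. Let $i_0$ and $i$
be the lines of $u_0$ and $u_1$. The profiles $\varphi_{(i,a)}$ $(a\in[\theta])$ and
$\varphi_{u_r}$ $(r\ge2)$ are now fixed. Consider the numbers
$\lambda(\varphi_{(i,a)})-a$ for those $a$ for which $\varphi_{(i,a)}$ is tall. Let
$b_1,\cdots,b_\kappa$ be their distinct values, attained at positions
$a_1,\cdots,a_\kappa$.

Let $x_r$ be the edge joining $u_0$ and $(i,a_r)$. Let $Z_r=Z(o)$ for the placement $o$
that extends $o_j$ by $o(i)=b_r$. By Lemma~\ref{lem:peak}(i), the level
$\ell=a_{r'}+b_r$ lies between $-\theta$ and $4K\theta+\theta\le L$ for all
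$r,r'\in[\kappa]$. We have
\[
 h(x_{r'}\mid Z_r)-\sigma b_r=\varphi_{(i,a_{r'})}(\ell)-\sigma\ell+\sigma a_{r'}.
\]
For fixed $r'$ this is maximized only at $r=r'$. Lemma~\ref{lem:flag} with
$\pi_r=\sigma b_r$ and Lemma~\ref{lem:peak}(i) give $\kappa/2\le h(\Gamma[\{i_0,i\}])$.

If (E2) occurs, the position of $u_1$ is the difference of one of the $k-1$ peaks
$\lambda(\varphi_{u_r})$ $(r\ge2)$ and one of $b_1,\cdots,b_\kappa$. So the conditional
probability of (E2) is at most $k\kappa/\theta$, and
\[
 \Pr[{\rm E2}]\le2k\,Q_2(h)/\theta\le4\,Q_2(h)/d.
\]

{\it Step 5: The event {\rm (E3)}.}
Let $J$ be the set of indices in $[k]$ that satisfy (E3) in place of the index $1$.
Given $u_0$, $o_j$, and $\sigma$, the vertices $u_1,\cdots,u_k$ are exchangeable, so
$\Pr[{\rm E3}]=\Ex|J|/k$. The peaks $\ell_r=\lambda(\varphi'_r)$ $(r\in J)$ are distinct,
and every $Z'_\ell$ contains $U$. Hence Lemma~\ref{lem:flag} applies to the contraction
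$h(\,\cdot\mid U)$, with the elements $u_0u_r$, the sets $Z'_{\ell_r}$, and the numbers
$\sigma\ell_r$ $(r\in J)$. Together with Lemma~\ref{lem:peak}(i) it gives
$|J|/2\le h(S\mid U)$. By (\ref{eq:k}),
\[
 \Pr[{\rm E3}]\le2\,Q_{2d}(h)/d^2.
\]
The three bounds add up to $\Psi(h)$.
\end{pf}

\section{Gluing Copies of the Configuration}\label{sec:5}

Theorem~\ref{th:gadget} concerns a marginal value, which a multiplicative approximation
need not preserve. We therefore take many copies of $\Gamma$ and arrange that $m$ copies
of $Z_A$ together are worth much less than the corresponding $m$ copies of $x_A$. The use
of an expanding set system and a truncation for such a purpose comes from the matroid
construction of Balcan and Harvey \cite{BH}. Here it has to be carried out with modules.
Put
\begin{equation}\label{eq:par2}
\begin{gathered}
 s=\lceil p\log_2(p\theta)\rceil,\qquad D=20s,\qquad m=6K^2Dp,\\
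 \tau=4m/D=24K^2p,\qquad q=4\tau m/s=11520K^4p^2.
\end{gathered}
\end{equation}
Note that $|\mathcal{A}|\le2^s$ and $4\tau\le q\le2^s$. The copies are indexed by
$R=[mq]$, and our ground set is $E=R\times\Gamma$. Since $p=O(K^{26})$ and
$|\Gamma|\le p^2\theta^2$, we have
\begin{equation}\label{eq:size}
 |E|=O(K^{18}p^5s)=O(K^{174}\log K).
\end{equation}

\subsection{An expanding family of partitions}

A {\it label} is a pair $z=(A,j)\in\mathcal{A}\times[q]$.

\begin{lemma}\label{lem:exp}
There are $m$-element sets $I_z\subseteq R$, one for each label $z$, with the following
properties.
\begin{itemize}
\item[{\rm (a)}] For each $A\in\mathcal{A}$ the sets $I_{(A,j)}$ $(j\in[q])$ partition $R$.
\item[{\rm (b)}] For every set $T$ of at most $2\tau$ labels,
\[
 \omega(T):=m|T|-\Bigl|\bigcup_{z\in T}I_z\Bigr|\le5s|T|.
\]
\end{itemize}
\end{lemma}
\begin{pf}
Independently for each $A$, choose a uniformly random bijection $[q]\times[m]\to R$ and
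let $I_{(A,j)}$ be the image of $\{j\}\times[m]$. Fix $T$ with $1\le|T|=k\le2\tau$ and
reveal the $km$ relevant images one by one. Then $\omega(T)$ counts the images that repeat
an earlier one. Given the past, the next image is a repetition with probability at most
$km/(mq-km)\le4\tau/q=s/m$. Hence
\[
 \Ex\,2^{\omega(T)}\le(1+s/m)^{km}\le2^{2sk},
\]
and (b) fails for $T$ with probability at most $2^{-3sk}$. There are at most $2^{2sk}$
sets of $k$ labels, and $\sum_{k\ge1}2^{-sk}<1$.
\end{pf}

We fix such a family. Call a pair $(z,\nu)$ with $z\in T$ and $\nu\in I_z$
{\it shared in $T$} if $\nu\in I_{z'}$ for another $z'\in T$. An index lying in $k\ge2$ of
the sets gives $k$ shared pairs and contributes $k-1$ to $\omega(T)$. So we have:
\begin{itemize}
\item[(F3)] If $|T|\le2\tau$, at most $2\omega(T)\le D|T|/2$ pairs are shared in $T$.
\end{itemize}

\subsection{Short relations}

Let $V=(\Lambda^p)^R$. The {\it support} of $\xi=(\xi_\nu)_{\nu\in R}\in V$ is
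$\{\nu\mid\xi_\nu\ne0\}$. For $J\subseteq R$ let $V_J$ be the submodule of elements whose
support is contained in $J$. For a label $z=(A,j)$ define submodules
\begin{align}
 W_z&=\{\xi\in V_{I_z}\mid v_A(\xi_\nu)=0\ \ (\forall\nu\in I_z)\},\\
 C_z&=\Bigl\{\xi\in W_z\ \Big|\ \sum_{\nu\in I_z}\nu^{\,r}\xi_\nu=0\ \
 (r=0,\cdots,D-1)\Bigr\},
\end{align}
where the integer $\nu$ acts as a rational scalar. Then
\begin{equation}\label{eq:codim}
 \dim(W_z/C_z)\le Dpw=m\theta/K.
\end{equation}
Vandermonde matrices are nonsingular, so the support of every nonzero element of $C_z$ has
more than $D$ members.

Let $\mathcal{C}$ be the union of the submodules $\sum_{z\in T}C_z$ over all sets $T$ of
at most $\tau$ labels. The set $\mathcal{C}$ need not be closed under addition. It is so
locally, by the counting argument used for the distance of expander codes \cite{SS}.

\begin{lemma}\label{lem:short}
{\rm (i)} If $|J|\le2m$, then $\mathcal{C}\cap V_J$ is a submodule.

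\noindent
{\rm (ii)} For every label $z$ we have $\mathcal{C}\cap V_{I_z}=C_z$.
\end{lemma}
\begin{pf}
(i) Closure under scalars is clear. A sum $\xi$ of two elements of $\mathcal{C}\cap V_J$
can be written as $\sum_{z\in T}\xi^z$ with $|T|\le2\tau$ and $0\ne\xi^z\in C_z$. There
are at least $D|T|$ pairs $(z,\nu)$ with $\xi^z_\nu\ne0$. If such a pair is not shared in
$T$, then $\xi_\nu\ne0$, so that $\nu\in J$, and $\nu$ determines the pair. By (F3),
\[
 D|T|\le2m+D|T|/2.
\]
Thus $|T|\le4m/D=\tau$ and $\xi\in\mathcal{C}$.

(ii) Let $\xi=\sum_{z'\in T}\xi^{z'}\in V_{I_z}$ with $|T|\le\tau$ and
$0\ne\xi^{z'}\in C_{z'}$. Suppose that $T'=T-z$ is nonempty. Every pair $(z',\nu)$ with
$z'\in T'$ and $\xi^{z'}_\nu\ne0$ is shared in $T'+z$, because either $\nu\in I_z$ or
$\xi^{z'}_\nu$ is cancelled by other terms. By (F3) we get
$D|T'|<D(|T'|+1)/2$, which is impossible. Hence $\xi\in C_z$. The reverse inclusion is
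clear.
\end{pf}

\subsection{The valuation}

For a label $z=(A,j)$ define subsets of $E$ by
\begin{equation}
 F_z=I_z\times Z_A,\qquad X_z=I_z\times\{x_A\}.
\end{equation}
For a valuation $h$ on $E$ and $\nu\in R$ let $h_\nu$ be the valuation
$S\mapsto h(\{\nu\}\times S)$ on $\Gamma$. Let $\overline{\Psi}(h)$ be the average of
$\Psi(h_\nu)$ over $\nu\in R$.

\begin{theorem}\label{th:g}
There is an integer-valued \Mn-concave valuation $g$ on $E$ such that, for every label $z$,
\begin{equation}\label{eq:g}
 g(X_z)\ge m\theta,\qquad g(F_z)\le\frac{m\theta}{K},\qquad
 \overline{\Psi}(g)\le\frac{168\,\theta}{K^2}.
\end{equation}
\end{theorem}
\begin{pf}
For $|J|\le2m$ put $M_J=V_J/(\mathcal{C}\cap V_J)$, which is a module by
Lemma~\ref{lem:short}(i). For $J\subseteq J'$ with $|J'|\le2m$ the natural map
$M_J\to M_{J'}$ is injective. Represent $(\nu,e)\in E$ by the element of $V$ that has
$y(e)$ in component $\nu$ and zero elsewhere. For $X\subseteq E$ with $|X|\le2m$, choose $J$
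with $|J|\le2m$ and $X\subseteq J\times\Gamma$, and let $g_0(X)$ be the dimension of the
submodule of $M_J$ generated by $X$. By injectivity this does not depend on $J$.

By Lemma~\ref{lem:module}, $g_0$ satisfies the hypothesis of Lemma~\ref{lem:glue}. Let $g$
be given by (\ref{eq:glue}).

Let $z=(A,j)$. By Lemma~\ref{lem:short}(ii) we have $M_{I_z}=V_{I_z}/C_z$. Applying $v_A$
to each component therefore defines a homomorphism $M_{I_z}\to\Lambda^{I_z}$. By
(\ref{eq:vA}) it maps the submodule generated by $X_z$ onto $(t^{w-\theta}\Lambda)^{I_z}$,
which has dimension $m\theta$. As $|X_z|=m$, the first inequality follows.

By (\ref{eq:vA}) again, all elements of $F_z$ are represented in $W_z/C_z$. So the second
inequality follows from (\ref{eq:codim}).

Finally, the vectors $y(e)$ $(e\in\Gamma[P])$ lie in a submodule of $\Lambda^p$ of dimension
$|P|w$. Hence $Q_k(g_\nu)\le kw$ and $\Psi(g_\nu)\le28w/d=168\,\theta/K^2$ for every $\nu$.
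\end{pf}

\section{Lower Bounds for Approximation}\label{sec:6}

In this section $z$ is a uniformly random label. Put $\beta=\lceil\log_2(m+1)\rceil$.

\begin{lemma}\label{lem:count}
Let $h$ be an \Mn-concave valuation on $E$, and let $\eta>0$ satisfy $h(e)\le K\eta$ for all
$e\in E$. Then
\begin{equation}
 \Ex\,\bigl|\{x\in X_z\mid h(x\mid F_z)>\eta\}\bigr|\le m\overline{\Psi}(h)/\eta.
\end{equation}
\end{lemma}
\begin{pf}
For $z=(A,j)$ and $\nu\in I_z$, submodularity gives
$h((\nu,x_A)\mid F_z)\le h_\nu(x_A\mid Z_A)$. By Lemma~\ref{lem:exp}(a), the expectation is
thus at most
\[
 \frac1q\sum_{\nu\in R}\Pr[\,h_\nu(x_A\mid Z_A)>\eta\,].
\]
Apply Theorem~\ref{th:gadget} to each $h_\nu/\eta$ and use $|R|=mq$.
\end{pf}

\begin{theorem}\label{th:ineq}
{\rm (i)} Every matroid rank sum $h$ on $E$ satisfies
\begin{equation}\label{eq:I1}
 \Ex\,h(X_z)\le\Ex\,h(F_z)+2m\overline{\Psi}(h).
\end{equation}
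{\rm (ii)} Every sum $h$ of \Mn-concave valuations on $E$ satisfies
\begin{equation}\label{eq:I2}
 \Ex\,h(X_z)\le\beta\Bigl(\Ex\,h(F_z)+\frac{2h(E)}{K}+Km\overline{\Psi}(h)\Bigr).
\end{equation}
\end{theorem}
\begin{pf}
Both inequalities are linear in $h$, so it is enough to treat one matroid rank function in
(i) and one nonzero \Mn-concave valuation in (ii).

(i) We have $h(X_z)\le h(F_z)+\sum_{x\in X_z}h(x\mid F_z)$, and each term of the sum is $0$
or $1$. Apply Lemma~\ref{lem:count} with $\eta=1/2$.

(ii) Take a greedy flag $Y_0\subset Y_1\subset\cdots$ of $h$ on $E$; it does not depend on
$z$. Fix $j$ with $0\le j\le m$ and put
\[
 h'=h(\,\cdot\mid Y_j),\qquad \eta=\frac{h(E)}{K(j+1)}.
\]
Then $h'\le h$, and $h'(e)\le K\eta$ for all $e$ by (\ref{eq:greedy}). Let $n_z$ be the number
of $x\in X_z$ with $h'(x\mid F_z)>\eta$. For $S\subseteq X_z$ with $|S|\le2j+1$ we have
\[
 h'(S)\le h'(F_z)+\sum_{x\in S}h'(x\mid F_z)\le h(F_z)+(2j+1)\eta+K\eta\,n_z.
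\]
By Lemma~\ref{lem:shift}, the right-hand side is an upper bound on
$\gamma_{X_z}(2j+1)-\gamma_{X_z}(j)$. Lemma~\ref{lem:count} applied to $h'$ gives
$\eta\,\Ex\,n_z\le m\overline{\Psi}(h')\le m\overline{\Psi}(h)$. Therefore
\[
 \Ex\bigl[\gamma_{X_z}(2j+1)-\gamma_{X_z}(j)\bigr]
 \le\Ex\,h(F_z)+\frac{2h(E)}{K}+Km\overline{\Psi}(h).
\]
Add these inequalities for $j=2^r-1$ $(r=0,\cdots,\beta-1)$. The left-hand sides add up to
$\Ex\,\gamma_{X_z}(2^\beta-1)=\Ex\,h(X_z)$.
\end{pf}

We can now answer (Q1) and (Q2).

\begin{theorem}\label{th:main}
For every sufficiently large $n$ there are an integer-valued \Mn-concave valuation $g$ on $n$
elements and a positive integer $B$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] No matroid rank sum approximates $g$ within $n^{1/175}$.
\item[{\rm (b)}] No \Mn-concave valuation, and no sum of \Mn-concave valuations, approximates
$\min\{g,B\}$ within $n^{1/175}$.
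\end{itemize}
\end{theorem}
\begin{pf}
Take $g$ from Theorem~\ref{th:g} and put $B=m\theta$. If a matroid rank sum $h$ approximates
$g$ within $\rho$, then (\ref{eq:g}) and (\ref{eq:I1}) give
\[
 \frac{B}{\rho}\le\Ex\,h(X_z)\le\frac BK+\frac{336B}{K^2}\le\frac{169B}{K}.
\]
If a sum $h$ of \Mn-concave valuations approximates $\min\{g,B\}$ within $\rho$, then
$h\le g$, $h(E)\le B$, and $h(X_z)\ge B/\rho$. So (\ref{eq:g}) and (\ref{eq:I2}) give
\[
 \frac{B}{\rho}\le\beta\Bigl(\frac BK+\frac{2B}{K}+\frac{168B}{K}\Bigr)=\frac{171\beta B}{K}.
\]
As $\beta=O(\log K)$, in both cases $\rho=\Omega(K/\log K)$.

Given $n$, by (\ref{eq:size}) we can choose $K=\Theta((n/\log n)^{1/174})$ so that $|E|\le n$.
Add $n-|E|$ elements of value zero. Both approximating classes are closed under restriction to
$E$, so the bound on $\rho$ remains valid. It exceeds $n^{1/175}$ for large $n$.
\end{pf}

\section{Concluding Remarks}\label{sec:7}

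We have seen that imposing a budget can move a gross substitutes valuation polynomially far
from the whole cone generated by such valuations, and that a gross substitutes valuation can be
polynomially far from the cone generated by matroid rank functions.

The same valuation $g$ is also far from every Rado valuation. Indeed, if a Rado valuation $h$
approximates $g$ within $\rho$, then $\min\{h,B\}$ approximates $\min\{g,B\}$ within $\rho$. By
\cite{DFFP}, every nondecreasing concave function of a Rado valuation is approximated within
$O(\log^2n)$ by an \Mn-concave valuation. Theorem~\ref{th:main}(b) therefore gives
$\rho=\Omega(n^{1/175}/\log^2n)$.

Our results decide between polylogarithmic and polynomial growth in (Q1) and (Q2), but they do
not determine the exponents. The value $1/175$ reflects parameters chosen to keep the proofs
short. It also remains open whether a polynomial lower bound holds for valuations that come from
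a single module as in Lemma~\ref{lem:module}; we have represented only the lower sections of
$g$, and only locally.

\end{document}
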